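\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{result}{Result}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vk}{\mathbf{k}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vG}{\mathbf{G}}
\newcommand{\vK}{\mathbf{K}}
\newcommand{\vzero}{\mathbf{0}}
\newcommand{\HF}{\hat H_{\rm FBI}}
\newcommand{\ud}{\,\mathrm{d}}
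\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\loc}[1]{\big[\,#1\,\big]_{\Psi}}
\newcommand{\tot}[1]{\big\|\,#1\,\big\|_{\Psi}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gap}{gap}

\title[Spectral gap in magic angle graphene]{On the Many-Body Spectral Gap in Magic Angle Twisted Graphene Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The ground states of the flat band interacting (FBI) Hamiltonian for chiral magic angle twisted bilayer graphene are known, on sufficiently fine momentum grids and at simple magic angles, to be spanned by ferromagnetic Slater determinants. We determine how far the rest of the many-body spectrum lies above them. Without spin and valley, the spectral gap is bounded below uniformly in the system size. With valley, or with spin and valley, the gap is of exact order $L^{-2}$ for a system of linear size $L$. We also find, up to constant factors, the lowest energy for any prescribed numbers of electrons in the two Chern sectors. In particular the charge gap is uniform in all three models. The results hold on every grid and at magic angles of every multiplicity, and they extend the classification of ground states to this generality. The main tool is a volume-independent inequality which bounds all localized hopping operators by the interaction energy.
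\end{abstract}

\maketitle

\section{Introduction}
When two sheets of graphene are twisted to a ``magic'' angle, the bands nearest to zero energy become almost flat, and experiments find insulating states driven by the electron-electron interaction \cite{Cao}. In the chiral limit of the Bistritzer-MacDonald model \cite{BM} these bands are exactly flat \cite{TKV,BEWZ,WL}. Projecting a screened Coulomb interaction onto them gives the flat band interacting (FBI) Hamiltonian. It is a sum of non-commuting positive terms, and at half-filling there are ferromagnetic Slater determinants which are annihilated by every term \cite{KV,Bultinck,Lian}. These states are candidates for the correlated insulator. A list of ground states, however, says nothing about how well they are separated from the other states of a large sample. To our knowledge, no lower bound on the many-body spectral gap with controlled dependence on the volume has been proved for this model.

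\subsection{Main Results}
Becker, Lin and Stubbs \cite{BLS} classified the translation invariant, uniformly filled Hartree-Fock ground states in a single valley. They treated bilayers with two or four flat bands (TBG-2, TBG-4) and the equal twist angle trilayer (eTTG-4), and they obtained a positive cost for adding or removing one electron. Stubbs, Becker and Lin \cite{SBL} found all Hartree-Fock ground states of TBG-2, including spin and valley, and conjectured that these span the many-body ground space. Stubbs, Ragone, MacDonald and Lin \cite{SRML} proved the conjecture for TBG-2 on sufficiently fine finite grids. They note that their argument degenerates in the thermodynamic limit, even without spin and valley, and they leave the energy gap as an open problem. Most recently, Stubbs and Zworski \cite{SZ} showed that the Hessian of the translation invariant Hartree-Fock functional is coercive at its two minimizers, and they stress that this does not give a many-body gap. In the physics literature, exact charged and neutral excitations, including Goldstone modes, were constructed in \cite{TBGV}. Such constructions bound the gap from above.

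This paper proves the corresponding lower bounds. We use an $L_1\times L_2$ momentum grid and a magic angle with $2M$ flat bands per spin and valley. The flat bands split into two Chern sectors. Each sector consists of $n$ copies of a space of dimension $d=ML_1L_2$, where $n=1$ without spin and valley, $n=2$ with valley, and $n=4$ with both. We assume $d\ge2$ throughout. The first result removes the restrictions on the multiplicity and the grid from \cite{SBL,SRML}.

\begin{result}[Informal Version of Theorem \ref{thm:ground}]
For every $M$ and every grid, the Hartree-Fock ground states form $n+1$ orbits of ${\rm U}(n)\times{\rm U}(n)$, and they span the many-body ground space.
\end{result}

The next two results are the main contribution. Here $\asymp$ means that the ratio of the two sides stays between positive constants which do not depend on the grid or on the particle numbers.

\begin{result}[Informal Version of Theorem \ref{thm:sector}]
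The lowest many-body energy with $N_+$ and $N_-$ electrons in the two Chern sectors satisfies
\[
E_{\min}(N_+,N_-)\asymp|N_++N_--nd|+\min\Big\{\sqrt{\dist(N_+,d\Z)},\,L_1,\,L_2\Big\}.
\]
\end{result}

The first term is a uniform charge gap, valid for any amount of doping and with spin and valley included. The second term is the cost of a domain wall between regions of different Chern polarization.

\begin{result}[Informal Version of Theorem \ref{thm:gap}]
The smallest nonzero eigenvalue of the FBI Hamiltonian satisfies
\begin{itemize}
\item $\gap\asymp1$ without spin and valley;
\item $\gap\asymp\max\{L_1,L_2\}^{-2}$ with valley, or with spin and valley.
\end{itemize}
\end{result}

All three results follow from one inequality, Proposition \ref{prop:local}. It says that the energy of a state controls the action of every localized hopping operator on that state. The proof has two steps. A reflection argument bounds all such operators by a fixed finite list of them. The holomorphic structure of the flat bands then lets us approximate each operator on the list by a projected density. The approximation error is again a localized operator, so it can be absorbed.

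Several ingredients come from elsewhere. The Landau level form of the flat bands goes back to \cite{TKV,LTKV}, and higher multiplicities were analyzed in \cite{BHZ}. Localized tight frames for topological bands are due to Kuchment \cite{Kuchment}. Lemma \ref{lem:density} adapts Berezin's uniqueness principle for symbols \cite{Berezin} and the duality proof that Toeplitz operators are dense in the trace class \cite{BC}. Moving an operator along a path is in the spirit of the comparison method of \cite{DSC}. The description of the ground space by representations with rectangular highest weight is that of \cite{SRML}, and our spin wave trial states are of the kind studied in \cite{TBGV}.

\subsection{Discussion and open questions}
Our lower bounds use the Hahn-Banach theorem once, so their constants are not explicit. It would be useful to compute them at the first magic angle. We assume $\hat V>0$ everywhere, as in \cite{BLS,SBL,SRML}, whereas the Hartree-Fock results of \cite{SZ} need strict positivity only near the origin. We do not address the conjecture of \cite{SBL} for frustration-free FBI Hamiltonians whose bands violate Assumption \ref{ass:bands}. Finally, everything here concerns the projected model at the chiral limit. Whether the gap for $n=1$ survives a small dispersion or a small non-chiral coupling, uniformly in the volume, remains open.

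\subsection{Organization}
\begin{itemize}
\item Section \ref{sec:model} defines the model and rewrites it by a particle-hole transformation.
\item Section \ref{sec:local} proves the local coercivity inequality.
\item Sections \ref{sec:ground}, \ref{sec:sector} and \ref{sec:gap} apply it to the ground states, the sector energies and the spectral gap.
\item Appendix \ref{app:bands} verifies our assumption for twisted graphene. Appendix \ref{app:trial} constructs the trial states for the upper bounds.
\end{itemize}

\subsection{Notation}
Operators on Fock space and Fourier transforms carry hats. Inner products are antilinear in the first argument. We write $\|\cdot\|_F$ for the Frobenius (Hilbert-Schmidt) norm, and $P_v$ for the orthogonal projection onto $\CC v$. A point $\vr\in\R^2$ is identified with $z=r_1+ir_2$. Positive constants $c,C$ may depend on the flat bands, on $n$ and on $\hat V$. They never depend on the grid, the particle numbers or the state.

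\section{The FBI Hamiltonian for Holomorphic Flat Bands}\label{sec:model}
Let $\Gamma=\Z\va_1+\Z\va_2$ be the moir\'e lattice, with unit cell $\Omega$. Let $\Gamma^*=\Z\vg_1+\Z\vg_2$ be its dual, with $\va_i\cdot\vg_j=2\pi\delta_{ij}$, and put $\Omega^*=\R^2/\Gamma^*$. For $\gamma=\gamma_1\va_1+\gamma_2\va_2\in\Gamma$ we write $|\gamma|=|\gamma_1|+|\gamma_2|$. We use only the following properties of the flat bands.

\begin{assumption}\label{ass:bands}
For each $\vk\in\Omega^*$ we are given a space $\mc E_\vk$, of fixed dimension $M\geq1$, of smooth functions $\psi:\R^2\to\CC^\nu$ with $\psi(\vr+\gamma)=e^{i\vk\cdot\gamma}\psi(\vr)$ for $\gamma\in\Gamma$. Moreover:
\begin{enumerate}
\item[(a)] locally in $\vk$, the space $\mc E_\vk$ has a basis which is jointly smooth in $(\vk,\vr)$;
\item[(b)] there is a continuous, nowhere vanishing $\vu:\R^2\to\CC^\nu$ such that every element of every $\mc E_\vk$ has the form $g(z)\vu(\vr)$ with $g$ entire.
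\end{enumerate}
\end{assumption}

The chiral bilayer Hamiltonian is
\[
\begin{bmatrix}0&D^\dagger\\D&0\end{bmatrix},\qquad
D=\begin{bmatrix}2D_{\bar z}&\alpha U(\vr)\\\alpha U(-\vr)&2D_{\bar z}\end{bmatrix},\qquad 2D_{\bar z}=-i(\partial_1+i\partial_2),
\]
where $U$ is smooth, $U(\vr+\gamma)=e^{i\vK\cdot\gamma}U(\vr)$ and $3\vK\in\Gamma^*$ (see \cite[Section 2]{SZ}). Conjugation by $\diag(e^{i\vK\cdot\vr},e^{-i\vK\cdot\vr})$ does not change densities, and it brings $D$ to the form
\begin{equation}\label{eq:D}
D=2D_{\bar z}+W(\vr),\qquad W\text{ smooth and $\Gamma$-periodic},\quad\Tr W=0.
\end{equation}
We measure momenta in this gauge. The parameter $\alpha$ is magic if $D\psi=0$ has a nonzero Bloch solution at every $\vk$. The next proposition is essentially known \cite{TKV,LTKV,BHZ}, and Appendix \ref{app:bands} gives a proof.

\begin{proposition}\label{prop:bands}
At any magic $\alpha$, the spaces $\mc E_\vk$ of Bloch solutions of $D\psi=0$ satisfy Assumption \ref{ass:bands}. The Bloch solutions of $D^\dagger\psi=0$ at $\vk$ form the space $\varepsilon\,\overline{\mc E_{-\vk}}$, where $\varepsilon=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$.
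\end{proposition}

The second valley is the complex conjugate of the first, spin doubles every band, and the constant unitary $\varepsilon$ does not affect densities. So in all three models the flat bands at $\vk$ may be identified with
\begin{equation}\label{eq:fiber}
(\mc E_\vk\otimes\CC^n)\oplus(\overline{\mc E_{-\vk}}\otimes\CC^n),\qquad n=1,2,4.
\end{equation}
The summands are the $+$ and $-$ Chern sectors, and we call $\CC^n$ the flavor space. From now on $n\ge1$ is arbitrary and $(\mc E_\vk)$ is any family satisfying Assumption \ref{ass:bands}. This includes TBG-2 ($M=1$), TBG-4 ($M=2$) and, by Remark \ref{rem:trilayer}, eTTG-4.

Fix integers $L_1,L_2\ge1$ and define
\begin{gather*}
\mc K=\Big\{\tfrac{i}{L_1}\vg_1+\tfrac{j}{L_2}\vg_2:0\le i<L_1,\ 0\le j<L_2\Big\},\qquad N_\vk=L_1L_2,\\
\Gamma_{\mc K}=\Z L_1\va_1+\Z L_2\va_2,\qquad\T=\R^2/\Gamma_{\mc K},\qquad\LL=\Gamma/\Gamma_{\mc K}.
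\end{gather*}
Let $(\psi_{\mu\vk})_\mu$ be an orthonormal basis of \eqref{eq:fiber} for the inner product $\langle\cdot,\cdot\rangle_\Omega$ of $L^2(\Omega)$, and let $\hat f_{\mu\vk}$ be the associated annihilation operators. The FBI Hamiltonian of \cite{BLS,SBL} is
\begin{equation}\label{eq:H}
\begin{split}
\HF&=\frac1{N_\vk|\Omega|}\sum_{\vq\in\mc K+\Gamma^*}\hat V(\vq)\,\hat\rho(\vq)\hat\rho(-\vq),\\
\hat\rho(\vq)&=\sum_{\vk\in\mc K}\sum_{\mu,\mu'}\big\langle\psi_{\mu\vk},e^{-i\vq\cdot\vr}\psi_{\mu'(\vk+\vq)}\big\rangle_\Omega\Big(\hat f^\dagger_{\mu\vk}\hat f_{\mu'(\vk+\vq)}-\tfrac12\delta_{\mu\mu'}\delta_{\vq\in\Gamma^*}\Big).
\end{split}
\end{equation}
We assume that $\hat V$ is continuous, bounded and strictly positive, as it is for the gate-screened Coulomb interaction. We write $E(\Psi)=\langle\Psi,\HF\Psi\rangle$.

Let $\mc H=\bigoplus_{\vk\in\mc K}\mc E_\vk\subset L^2(\T;\CC^\nu)$, which has dimension $d=MN_\vk$, and let $\Pi$ be the orthogonal projection onto $\mc H$. For a bounded function $f$ on $\T$ put $T(f)=\Pi f\Pi\in\End(\mc H)$, and abbreviate $T_\vq=T(e^{i\vq\cdot\vr})$. Since $\mc K=-\mc K$ modulo $\Gamma^*$, the one-particle space is $(\mc H\otimes\CC^n)\oplus(\overline{\mc H}\otimes\CC^n)$.

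Choose an orthonormal basis $(e_\alpha)$ of $\mc H$. Let $\hat a_{\alpha\sigma}$ and $\hat b_{\alpha\sigma}$ annihilate $e_\alpha$ and $\overline{e_\alpha}$ with flavor $\sigma$. For $X\in\End(\mc H)$ define
\begin{gather*}
\hat J_+(X)=\sum_{\alpha,\beta,\sigma}X_{\alpha\beta}\,\hat a^\dagger_{\alpha\sigma}\hat a_{\beta\sigma},\qquad
\hat J_-(X)=\sum_{\alpha,\beta,\sigma}X_{\alpha\beta}\,\hat b_{\alpha\sigma}\hat b^\dagger_{\beta\sigma},\\
\hat A=\hat J_+-\hat J_-,\qquad\hat S=\hat J_++\hat J_-.
\end{gather*}
Thus $\hat J_-$ is the second quantization for the holes of the $-$ sector. The maps $\hat J_\pm$ are commuting Lie algebra representations with $\hat J_\pm(X)^\dagger=\hat J_\pm(X^\dagger)$. In particular
\begin{equation}\label{eq:comm}
[\hat A(X),\hat A(Y)]=\hat S([X,Y]).
\end{equation}
The canonical anticommutation relations also give
\begin{equation}\label{eq:basic}
\operatorname{spec}\hat J_\pm(P_v)\subseteq\{0,\dots,n\},\qquad\|\hat J_\pm(\kb{v}{v'})\|\le n\|v\|\|v'\|.
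\end{equation}
The number operators of the two sectors are $\hat N_+=\hat J_+(I)$ and $\hat N_-=nd-\hat J_-(I)$. Hence $\hat A(I)=\hat N_++\hat N_--nd$ is the charge relative to half-filling.

\begin{lemma}\label{lem:form}
The Hamiltonian commutes with $\hat N_\pm$, and for every $\Psi$
\begin{equation}\label{eq:energy}
E(\Psi)=\frac1{|\T|}\sum_{\vq\in\mc K+\Gamma^*}\hat V(\vq)\,\|\hat A(T_\vq)\Psi\|^2.
\end{equation}
\end{lemma}
\begin{proof}
The operator $\hat\rho(-\vq)$ is the second quantization of the compression of $e^{i\vq\cdot\vr}$, minus half the trace of that compression. Since $\langle\overline{e_\beta},f\overline{e_\alpha}\rangle=\langle e_\alpha,fe_\beta\rangle$,
\[
\hat\rho(-\vq)=\sum_{\alpha,\beta,\sigma}(T_\vq)_{\alpha\beta}\big(\hat a^\dagger_{\alpha\sigma}\hat a_{\beta\sigma}+\hat b^\dagger_{\beta\sigma}\hat b_{\alpha\sigma}-\delta_{\alpha\beta}\big)=\hat A(T_\vq).
\]
Both claims follow, because $T_{-\vq}=T_\vq^\dagger$ and $|\T|=N_\vk|\Omega|$.
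\end{proof}

\section{Local Coercivity of FBI Hamiltonians}\label{sec:local}
Let $\tau_\gamma$ be translation by $\gamma$ on $\mc H$. For a many-body vector $\Psi$ we define two seminorms on $\End(\mc H)$:
\[
\loc{X}=\|\hat A(X)\Psi\|,\qquad\tot{X}=\Big(\sum_{\gamma\in\LL}\loc{\tau_\gamma X\tau_\gamma^{-1}}^2\Big)^{1/2}.
\]
The second is unchanged when $X$ is translated. By Assumption \ref{ass:bands}(a), the spaces $\mc E_\vk$ form a smooth Hermitian vector bundle $\mc E$ over $\Omega^*$. A section $\xi$ of $\mc E$ defines the orbitals
\[
\phi_\gamma[\xi]=\frac1{N_\vk}\sum_{\vk\in\mc K}e^{-i\vk\cdot\gamma}\xi(\vk)=\tau_\gamma\phi_0[\xi]\in\mc H,\qquad\gamma\in\Gamma.
\]
They depend only on the class of $\gamma$ in $\LL$.

\begin{proposition}[Local Coercivity]\label{prop:local}
Let $\xi,\xi'$ be $C^3$ sections of $\mc E$. There is a constant $C$, depending also on $\xi$ and $\xi'$, such that for all grids, all $\Psi$ and all $\gamma,\gamma'\in\Gamma$,
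\[
\tot{\kb{\phi_\gamma[\xi]}{\phi_{\gamma'}[\xi']}}\le C(1+|\gamma-\gamma'|)\sqrt{E(\Psi)}.
\]
\end{proposition}

The rest of this section proves the proposition.

\subsection{A Localized Frame}
Orthogonality of different momenta gives
\begin{equation}\label{eq:overlap}
\langle\phi_\gamma[\xi],\phi_{\gamma'}[\xi']\rangle=\frac1{N_\vk}\sum_{\vk\in\mc K}e^{i\vk\cdot(\gamma-\gamma')}\langle\xi(\vk),\xi'(\vk)\rangle_\Omega.
\end{equation}
For $0<t<1$, the set $\{t_1\vg_1+t_2\vg_2:0\le t_1,t_2<t\}$ contains at least $t^2N_\vk$ points of any grid. So if $\xi$ is continuous and $\xi(\vzero)\ne0$, then $\|\phi_\gamma[\xi]\|$ is bounded below uniformly over all grids.

Take local orthonormal frames of $\mc E$ and multiply them by cutoffs whose squares sum to one. This gives smooth sections $\xi_1,\dots,\xi_m$ with
\begin{equation}\label{eq:fiberframe}
\sum_{a=1}^m\kb{\xi_a(\vk)}{\xi_a(\vk)}=I_{\mc E_\vk}.
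\end{equation}
For a unit vector $v\in\mc E_\vzero$, the vector $(\langle v,\xi_a(\vzero)\rangle_\Omega)_a\in\CC^m$ has norm one. Mixing the sections by a constant unitary matrix preserves \eqref{eq:fiberframe}, so we may assume $\xi_a(\vzero)\ne0$ for all $a$. For $i=(\gamma,a)$ in $\mc I=\Gamma\times\{1,\dots,m\}$, put $\gamma_i=\gamma$ and
\[
\phi_i=\phi_\gamma[\xi_a],\qquad\varphi_i(\vr)=\frac1{|\Omega^*|}\int_{\Omega^*}e^{-i\vk\cdot\gamma}\xi_a(\vk)(\vr)\ud\vk.
\]
The functions $\varphi_i$ live on the plane and do not depend on the grid. Let $\mc I_{\mc K}=\LL\times\{1,\dots,m\}$.

\begin{lemma}\label{lem:frame}
The following statements hold.
\begin{enumerate}
\item[(i)] $\sum_{i\in\mc I_{\mc K}}\kb{\phi_i}{\phi_i}=I_{\mc H}$, and $\kappa\le\|\phi_i\|\le1$ with $\kappa>0$ independent of the grid.
\item[(ii)] $\varphi_{\gamma a}=\varphi_{0a}(\cdot-\gamma)$ is a Schwartz function of the form $g_{\gamma a}\vu$ with $g_{\gamma a}$ entire, and $\phi_{\gamma a}=\sum_{\eta\in\Gamma_{\mc K}}\varphi_{\gamma+\eta,a}$.
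\item[(iii)] For each $C^3$ section $\xi$ there are numbers $c_{\delta a}$, independent of the grid, such that $\sum_{(\delta,a)\in\mc I}(1+|\delta|)|c_{\delta a}|<\infty$ and
\[
\phi_\gamma[\xi]=\sum_{(\delta,a)\in\mc I}c_{\delta a}\,\phi_{\gamma+\delta,a},\qquad\langle\phi_{\gamma+\delta,a},\phi_\gamma[\xi]\rangle=\sum_{\eta\in\Gamma_{\mc K}}c_{\delta+\eta,a}.
\]
In particular $\phi_l=\sum_{i\in\mc I}\langle\varphi_i,\varphi_l\rangle_{L^2(\R^2)}\,\phi_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from \eqref{eq:overlap}, \eqref{eq:fiberframe} and the lower bound noted above.

For (ii), the values $\varphi_{0a}(\vr-\gamma)$ with $\vr\in\Omega$ are the Fourier coefficients of the smooth function $\vk\mapsto\xi_a(\vk)(\vr)$. They therefore decay rapidly, as do their $\vr$-derivatives. The periodization formula is Poisson summation. Also $\xi_a(\vk)=g_{a,\vk}\vu$ with $g_{a,\vk}(z)$ entire in $z$ and jointly continuous, so its integral over $\vk$ has the same form.

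For (iii), expand $\langle\xi_a(\vk),\xi(\vk)\rangle_\Omega=\sum_\delta c_{\delta a}e^{-i\vk\cdot\delta}$. This function is $C^3$, so $\sum_\delta(1+|\delta|)^6|c_{\delta a}|^2<\infty$, and Cauchy-Schwarz gives the stated summability. The two identities follow from \eqref{eq:fiberframe} and \eqref{eq:overlap}. If $\xi=\xi_b$, Parseval's identity gives $c_{\delta a}=\langle\varphi_{\delta a},\varphi_{0b}\rangle_{L^2(\R^2)}$.
\end{proof}

\subsection{Reduction to Finitely Many Operators}
The next lemma replaces one orbital of a hopping operator by another. It is essential that the first term on the right has coefficient one, since the lemma will be iterated along long paths.

\begin{lemma}\label{lem:reflect}
Let $\chi,v,v'\in\mc H$ with $\|v\|=\|v'\|=\lambda>0$, and let $\Sigma=\sum\loc{\kb{x}{y}}$, where each of $x$ and $y$ runs through the list $v,v'$. Then
\[
\loc{\kb{\chi}{v'}}\le\loc{\kb{\chi}{v}}+(2n+2)\frac{\|\chi\|}{\lambda}\,\Sigma.
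\]
\end{lemma}
\begin{proof}
No term changes if $v'$ is multiplied by a phase, so we may assume that $\langle v,v'\rangle$ is real and nonpositive. Then $\|v-v'\|^2\ge2\lambda^2$. Put $e=(v-v')/\|v-v'\|$ and $R=I-2P_e=e^{i\pi P_e}$, so that $Rv=v'$. We have
\[
\loc{P_e}\le\frac{\Sigma}{2\lambda^2},\qquad\loc{\kb{e}{v'}}\le\frac{\Sigma}{\sqrt2\,\lambda}.
\]

The unitary $\hat U=e^{i\pi\hat S(P_e)}$ satisfies $\hat U\hat A(X)\hat U^{-1}=\hat A(RXR)$. The commuting operators $\hat J_\pm(P_e)$ have integer spectrum, so $\hat U^{-1}=\hat U=e^{i\pi\hat A(P_e)}$. Since $|e^{i\pi j}-1|\le2|j|$ for integers $j$,
\[
\|\hat U\Psi-\Psi\|\le2\loc{P_e}\le\lambda^{-2}\Sigma.
\]
Now $\kb{\chi}{v'}=R\kb{\chi}{v}R+2\langle e,\chi\rangle\kb{e}{v'}$. Using \eqref{eq:basic}, we obtain
\begin{align*}
\loc{\kb{\chi}{v'}}&\le\|\hat A(\kb{\chi}{v})\hat U\Psi\|+2\|\chi\|\loc{\kb{e}{v'}}\\
&\le\loc{\kb{\chi}{v}}+2n\|\chi\|\lambda\cdot\lambda^{-2}\Sigma+\sqrt2\,\|\chi\|\lambda^{-1}\Sigma.\qedhere
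\end{align*}
\end{proof}

Define
\[
\mathfrak m(\Psi)=\max\Big\{\tot{\kb{\phi_l}{\phi_{l'}}}:\ l,l'\in\mc I,\ |\gamma_l|\le1,\ \gamma_{l'}=0\Big\}.
\]
The maximum is over $5m^2$ pairs of indices, which are the same for all grids.

\begin{lemma}\label{lem:path}
There is a constant $C_0$ such that, for all $i,j\in\mc I$,
\[
\tot{\kb{\phi_i}{\phi_j}}\le C_0(1+|\gamma_i-\gamma_j|)\,\mathfrak m(\Psi).
\]
\end{lemma}
\begin{proof}
Let $\gamma,\gamma'\in\Gamma$ with $|\gamma-\gamma'|=1$. Apply Lemma \ref{lem:reflect} to $\chi=\tau_\eta\phi_i$, $v=\tau_\eta\phi_{\gamma b}$ and $v'=\tau_\eta\phi_{\gamma'b}$, and take the $\ell^2$ norm over $\eta\in\LL$. This gives
\[
\tot{\kb{\phi_i}{\phi_{\gamma'b}}}\le\tot{\kb{\phi_i}{\phi_{\gamma b}}}+4(2n+2)\kappa^{-1}\mathfrak m(\Psi).
\]
Write $j=(\gamma_j,b)$ and iterate along a shortest lattice path from $\gamma_i$ to $\gamma_j$. The initial term is at most $\mathfrak m(\Psi)$.
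\end{proof}

\subsection{Approximation by Projected Densities}
Let $\mc F$ be the space of functions $f$ on $\R^2$ with $\hat f\in C_c^\infty(\R^2)$. For $f\in\mc F$, the periodization is
\[
f_{\mc K}=\sum_{\eta\in\Gamma_{\mc K}}f(\cdot+\eta)=\frac1{|\T|}\sum_{\vq\in\mc K+\Gamma^*}\hat f(\vq)e^{i\vq\cdot\vr}.
\]

\begin{lemma}\label{lem:bandlimited}
For each $f\in\mc F$ there is a constant $C_f$, independent of the grid, with $\tot{T(f_{\mc K})}^2\le C_fE(\Psi)$.
\end{lemma}
\begin{proof}
We have $\tau_\gamma T_\vq\tau_\gamma^{-1}=e^{-i\vq\cdot\gamma}T_\vq$. Parseval's identity on $\LL$ therefore gives
\[
\tot{T(f_{\mc K})}^2=\frac{N_\vk}{|\T|^2}\sum_{\vk\in\mc K}\Big\|\sum_{\vG\in\Gamma^*}\hat f(\vk+\vG)\hat A(T_{\vk+\vG})\Psi\Big\|^2.
\]
Apply Cauchy-Schwarz in $\vG$ and use \eqref{eq:energy}. The claim follows with
\[
C_f=\frac1{|\Omega|}\sup_{\vk\in\Omega^*}\sum_{\vG\in\Gamma^*}\frac{|\hat f(\vk+\vG)|^2}{\hat V(\vk+\vG)}<\infty.\qedhere
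\]
\end{proof}

Let $\mc B$ be the Banach space of matrices $x=(x_{ij})_{i,j\in\mc I}$ with norm
\[
\|x\|_{\mc B}=\sum_{i,j\in\mc I}(1+|\gamma_i-\gamma_j|)|x_{ij}|.
\]
For $f\in\mc F$ and $l,l'\in\mc I$ define, with inner products in $L^2(\R^2)$,
\[
x^f_{ij}=\langle\varphi_i,f\varphi_j\rangle,\qquad x^{ll'}_{ij}=\langle\varphi_i,\varphi_l\rangle\langle\varphi_{l'},\varphi_j\rangle.
\]
The rapid decay of the $\varphi_i$ gives
\begin{equation}\label{eq:sumdecay}
\sum_{i,j\in\mc I}(1+|\gamma_i-\gamma_j|)|\varphi_i(\vr)||\varphi_j(\vr')|\le C(1+|\vr-\vr'|),
\end{equation}
with locally uniform convergence. Hence $x^f$ and $x^{ll'}$ belong to $\mc B$. None of these objects involves the grid.

\begin{lemma}\label{lem:density}
Each $x^{ll'}$ lies in the closure in $\mc B$ of the subspace $\{x^f:f\in\mc F\}$.
\end{lemma}
\begin{proof}
A bounded linear functional on $\mc B$ has the form $x\mapsto\sum y_{ij}x_{ij}$ with $|y_{ij}|\le C(1+|\gamma_i-\gamma_j|)$. Suppose that it vanishes on every $x^f$. By the Hahn-Banach theorem, it suffices to show that it vanishes on $x^{ll'}$.

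By \eqref{eq:sumdecay}, the function $F(\vr)=\sum y_{ij}\langle\varphi_i(\vr),\varphi_j(\vr)\rangle_{\CC^\nu}$ is bounded and continuous, and $\int fF=0$ for all $f\in\mc F$. Since $\mc F$ is dense in $L^1(\R^2)$, we get $F=0$.

Write $\varphi_i=g_i\vu$. Because $\vu$ is continuous and never zero, the series
\[
G(\zeta,z)=\sum_{i,j}y_{ij}\,\overline{g_i(\bar\zeta)}\,g_j(z)
\]
converges locally uniformly, and so it is holomorphic on $\CC^2$. We have $|\vu|^2G(\bar z,z)=F=0$. Differentiating in $z$ and $\bar z$ at the origin shows that all Taylor coefficients of $G$ vanish, so $G=0$. Consequently, for all $\vr$ and $\vr'$,
\[
\sum_{i,j}y_{ij}\langle\varphi_i(\vr'),\varphi_l(\vr')\rangle_{\CC^\nu}\langle\varphi_{l'}(\vr),\varphi_j(\vr)\rangle_{\CC^\nu}=0.
\]
By \eqref{eq:sumdecay} we may integrate term by term in $\vr$ and $\vr'$. This yields $\sum y_{ij}x^{ll'}_{ij}=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
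On a given grid, associate to $x\in\mc B$ the operator $\operatorname{Op}(x)=\sum_{i,j\in\mc I}x_{ij}\kb{\phi_i}{\phi_j}$. Lemma \ref{lem:path} gives
\[
\tot{\operatorname{Op}(x)}\le C_0\|x\|_{\mc B}\,\mathfrak m(\Psi).
\]
By Lemma \ref{lem:frame}(iii), $\operatorname{Op}(x^{ll'})=\kb{\phi_l}{\phi_{l'}}$. Grouping the indices modulo $\Gamma_{\mc K}$ and using Lemma \ref{lem:frame}(ii) and (i), we also find
\[
\operatorname{Op}(x^f)=\sum_{i,j\in\mc I_{\mc K}}\langle\phi_i,f_{\mc K}\phi_j\rangle_{L^2(\T)}\,\kb{\phi_i}{\phi_j}=T(f_{\mc K}).
\]

For each of the $5m^2$ pairs in the definition of $\mathfrak m$, use Lemma \ref{lem:density} to choose $f\in\mc F$ with $\|x^{ll'}-x^f\|_{\mc B}\le(2C_0)^{-1}$. These choices are made once, for all grids. By Lemma \ref{lem:bandlimited},
\[
\tot{\kb{\phi_l}{\phi_{l'}}}\le\tot{T(f_{\mc K})}+\tot{\operatorname{Op}(x^{ll'}-x^f)}\le\sqrt{C_fE(\Psi)}+\tfrac12\mathfrak m(\Psi).
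\]
Take the maximum over the pairs. Since $\mathfrak m(\Psi)$ is finite, we conclude that $\mathfrak m(\Psi)\le C\sqrt{E(\Psi)}$. Lemma \ref{lem:path} now proves the proposition for the sections $\xi_a$. The general case follows from the expansion in Lemma \ref{lem:frame}(iii) and the triangle inequality.
\end{proof}

\section{The Ground State Manifold}\label{sec:ground}
We use skew Howe duality \cite[Section 4.1]{Howe} in the following form. As a representation of ${\rm U}(d)\times{\rm U}(n)$,
\begin{equation}\label{eq:howe}
{\textstyle\bigwedge}(\CC^d\otimes\CC^n)=\bigoplus_\lambda V^{(d)}_\lambda\otimes V^{(n)}_{\lambda^\top}.
\end{equation}
Here $\lambda$ runs over the Young diagrams with at most $d$ rows and $n$ columns, and $V_\lambda$ is irreducible with highest weight $\lambda$. Let $\mc V_j$ be the irreducible representation of ${\rm U}(n)$ whose highest weight consists of $j$ entries $d$ followed by $n-j$ zeros.

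\begin{theorem}\label{thm:ground}
Suppose that Assumption \ref{ass:bands} holds, and take any grid with $d\ge2$. The ground state energy is zero, and the following statements hold.
\begin{enumerate}
\item[(i)] A Slater determinant is a ground state if and only if its one-body reduced density matrix is $(I_{\mc H}\otimes p_+)\oplus(I_{\overline{\mc H}}\otimes p_-)$, where $p_\pm$ are orthogonal projections on $\CC^n$ whose ranks add up to $n$.
\item[(ii)] These determinants span $\ker\HF$, and $\ker\HF\cong\bigoplus_{j=0}^n\mc V_j\otimes\mc V_{n-j}$ as a representation of ${\rm U}(n)\times{\rm U}(n)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The operators $\kb{\phi_i}{\phi_j}$ span $\End(\mc H)$. Proposition \ref{prop:local} and \eqref{eq:energy} therefore give
\begin{equation}\label{eq:kernel}
\ker\HF=\{\Psi:\hat A(X)\Psi=0\text{ for all }X\in\End(\mc H)\}.
\end{equation}
Traceless matrices are sums of commutators. By \eqref{eq:comm}, the condition in \eqref{eq:kernel} is thus equivalent to $\hat A(I)\Psi=0$ together with $\hat J_\pm(X)\Psi=0$ for all traceless $X$. In other words, $\ker\HF$ consists of the half-filled vectors which are invariant under ${\rm SU}(d)\times{\rm SU}(d)$, where the two factors act on $\mc H$ and $\overline{\mc H}$.

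This group has no nontrivial characters, so a Slater determinant is invariant exactly when its density matrix commutes with the group. For $d\geq 2$, the spaces $\mc H$ and $\overline{\mc H}$ are inequivalent irreducible representations of the product. Schur's lemma gives (i).

In \eqref{eq:howe}, the factor $V_\lambda^{(d)}$ is trivial under ${\rm SU}(d)$ exactly when $\lambda=(j,\dots,j)$. The corresponding summand is $\mc V_j$, and it has $jd$ particles. Applying this to both Chern sectors and imposing half-filling gives the decomposition in (ii). Each $\mc V_j\otimes\mc V_{n-j}$ is irreducible and contains a determinant from (i), so it is spanned by the orbit of that determinant.
\end{proof}

For $n=1,2,4$, part (i) gives the two, three and five orbits of \cite{SBL}. For $M=1$ and sufficiently fine grids, part (ii) is the theorem of \cite{SRML}.

\section{The Charge Gap and Domain Walls}\label{sec:sector}
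For integers $0\le N_\pm\le nd$, let $E_{\min}(N_+,N_-)$ be the lowest eigenvalue of $\HF$ on the subspace where $\hat N_\pm=N_\pm$. Put
\[
Q=N_++N_--nd,\qquad\Delta=\dist(N_+,d\Z),\qquad\ell_*=\min\{\sqrt\Delta,L_1,L_2\}.
\]

\begin{theorem}\label{thm:sector}
Suppose that Assumption \ref{ass:bands} holds. There are $c,C>0$ such that, for all grids with $d\ge2$ and all $N_\pm$,
\[
c\,(|Q|+\ell_*)\le E_{\min}(N_+,N_-)\le C\,(|Q|+\ell_*).
\]
\end{theorem}

The upper bound is proved in Appendix \ref{app:trial}. For the lower bound, fix a unit vector $\Psi$ with $\hat N_\pm\Psi=N_\pm\Psi$. We show separately that $|Q|$ and $\ell_*$ are at most $CE(\Psi)$. Both arguments use the inequality $\pm\hat B\le\hat B^2$, which holds for any self-adjoint $\hat B$ with integer spectrum.

\subsection{The Cost of Charge}
By Lemma \ref{lem:frame}(i), $\hat A(I)=\sum_{i\in\mc I_{\mc K}}\|\phi_i\|^2\hat A(P_{\phi_i})$. Each $\hat A(P_{\phi_i})$ has integer spectrum by \eqref{eq:basic}. Proposition \ref{prop:local} then gives
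\begin{equation}\label{eq:charge}
|Q|\le\sum_{i\in\mc I_{\mc K}}\|\phi_i\|^2\loc{P_{\phi_i}}^2\le\kappa^{-2}\sum_{a=1}^m\tot{\kb{\phi_{0a}}{\phi_{0a}}}^2\le CE(\Psi).
\end{equation}

\subsection{An Embedded Classical Spin System}
A Chern band has no localized orthonormal basis of Wannier functions, but it does contain a sparse localized orthonormal family. The occupation numbers of this family commute, and we treat them as classical spins.

Write $\vk=t_1\vg_1+t_2\vg_2$. The pullback of $\mc E$ to the cylinder $(t_1,t_2)\in\R\times\R/\Z$ is trivial, because every complex vector bundle on a cylinder is trivial. Let $\xi_0$ be a smooth unit section of the pullback, and set
\[
\xi_*(\vk)=\cos^4(\pi t_1)\,\xi_0(t_1,t_2),\qquad|t_1|\le\tfrac12.
\]
The factor $\cos^4(\pi t_1)$ vanishes to fourth order at $t_1=\pm\frac12$. So $\xi_*$ is a $C^3$ section of $\mc E$, and $\xi_*(\vzero)\ne0$. Put $w_\gamma=\phi_\gamma[\xi_*]/\|\phi_\gamma[\xi_*]\|$. The denominator is bounded below uniformly, so Proposition \ref{prop:local} applies to the $w_\gamma$.

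The function $\|\xi_*(\vk)\|^2=\cos^8(\vk\cdot\va_1/2)$ is a trigonometric polynomial of degree four in $\vk\cdot\va_1$. By \eqref{eq:overlap}, $w_\gamma\perp w_{\gamma'}$ unless $\gamma-\gamma'\equiv t\va_1$ modulo $\Gamma_{\mc K}$ for some $|t|\le4$. Hence the vectors $w_s$ are orthonormal for $s$ in
\[
\mc S=\{5i\va_1+j\va_2:0\le i<\ell_1,\ 0\le j<L_2\},\qquad\ell_1=\max\{1,\lfloor L_1/5\rfloor\}\ge L_1/9.
\]
We regard $\mc S$ as an $\ell_1\times L_2$ rectangular grid graph, with edges $s\sim s'$ and no periodic identification. To each $i\in\mc I_{\mc K}$ assign a point $s(i)\in\mc S$ of the form $\gamma_i-t\va_1$ with $0\le t\le8$. Each point of $\mc S$ is assigned at most $9m$ times.

Let $\chi_i=\phi_i-\sum_{s\in\mc S}\langle w_s,\phi_i\rangle w_s$. These vectors are orthogonal to all $w_s$ and have norm at most one. By Lemma \ref{lem:frame}(i),
\begin{equation}\label{eq:resolution}
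I_{\mc H}=\sum_{s\in\mc S}P_{w_s}+\sum_i\|\chi_i\|^2P_{\chi_i},\qquad d=|\mc S|+\sum_i\|\chi_i\|^2.
\end{equation}
Here and below, indices with $\chi_i=0$ are omitted. With $\hat n(v)=\hat J_+(P_v)$, define
\[
\hat{\mc P}=\sum_{s\sim s'}\big(\hat n(w_s)-\hat n(w_{s'})\big)^2,\qquad\hat{\mc R}=\sum_i\|\chi_i\|^2\big(\hat n(\chi_i)-\hat n(w_{s(i)})\big)^2.
\]
The first operator measures the perimeter of the spin configuration. The second measures how far the other orbitals deviate from the nearby spin.

\begin{lemma}\label{lem:PR}
We have $\hat{\mc P}+\hat{\mc R}\le C\HF$.
\end{lemma}
\begin{proof}
Let $v,w$ be orthonormal and $X=\kb{v}{w}$. Then $X=[X,P_w]$, so \eqref{eq:comm} and \eqref{eq:basic} give
\[
\|\hat S(X)\Psi\|\le2n\big(\loc{X}+\loc{P_w}\big).
\]
The same bound holds for $X^\dagger=[P_w,X^\dagger]$. Now use $\hat J_+=\frac12(\hat S+\hat A)$ and $\hat n(v)-\hat n(w)=[\hat J_+(X),\hat J_+(X^\dagger)]$. For any $\Psi$ we obtain
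\begin{equation}\label{eq:ndiff}
\|(\hat n(v)-\hat n(w))\Psi\|\le C\Big(\loc{\kb{v}{w}}+\loc{\kb{w}{v}}+\loc{P_w}\Big).
\end{equation}
Apply this to the edges of $\mc S$ and sum the squares. Proposition \ref{prop:local} gives $\langle\Psi,\hat{\mc P}\Psi\rangle\le CE(\Psi)$.

Next take $v=\chi_i/\|\chi_i\|$ and $w=w_{s(i)}$ in \eqref{eq:ndiff}, and multiply by $\|\chi_i\|\le1$. This gives
\[
\langle\Psi,\hat{\mc R}\Psi\rangle\le C\sum_i\Big(\loc{\kb{\chi_i}{w_{s(i)}}}^2+\loc{\kb{w_{s(i)}}{\chi_i}}^2+\loc{P_{w_{s(i)}}}^2\Big).
\]
The last terms sum to at most $9m\tot{P_{w_0}}^2\le CE(\Psi)$.

For the first terms, let $\beta_a(\delta)=|\langle w_{\gamma+\delta},\phi_{\gamma a}\rangle|$, which does not depend on $\gamma$. Represent each $\delta\in\LL$ by a shortest vector of $\Gamma$. Lemma \ref{lem:frame}(iii) gives $\sum_{\delta\in\LL}(1+|\delta|)\beta_a(\delta)\le C$. For $i=(\gamma,a)$, the definition of $\chi_i$ gives
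\[
\loc{\kb{\chi_i}{w_{s(i)}}}\le\sum_{t=0}^8\Big(\loc{\kb{\phi_{\gamma a}}{w_{\gamma-t\va_1}}}+\sum_{\delta\in\LL}\beta_a(\delta)\loc{\kb{w_{\gamma+\delta}}{w_{\gamma-t\va_1}}}\Big).
\]
By Minkowski's inequality and Proposition \ref{prop:local}, the $\ell^2$ norm over $\gamma\in\LL$ of the right side is at most $C\sqrt{E(\Psi)}$. The adjoint terms are estimated in the same way.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:sector}]
By \eqref{eq:charge} and Lemma \ref{lem:PR}, it remains to show that $\hat{\mc P}+\hat{\mc R}\ge c\ell_*$ on the subspace where $\hat N_+=N_+$.

The operators $\hat N_+$ and $\hat n(w_s)$, $s\in\mc S$, commute with each other and with every $\hat n(\chi_i)$. We may therefore work on a joint eigenspace, on which $\hat n(w_s)=\eta_s\in\{0,\dots,n\}$. There $\hat{\mc P}$ is a number $\mc P$, which is at least the number of edges with $\eta_s\ne\eta_{s'}$. If $\mc P\ge\min\{\ell_1,L_2\}$, then $\mc P\ge\ell_*/9$ and we are done.

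Otherwise $\eta$ is constant on some row and on some column of $\mc S$. Every row meets every column, so all constant rows and columns carry the same value $j$. A site with $\eta_s\ne j$ thus lies on a nonconstant row and on a nonconstant column. There are at most $\mc P$ of each, and so there are at most $\mc P^2$ such sites. By \eqref{eq:resolution}, on this eigenspace
\[
N_+-jd=\sum_{s\in\mc S}(\eta_s-j)+\sum_i\|\chi_i\|^2(\eta_{s(i)}-j)+\sum_i\|\chi_i\|^2\big(\hat n(\chi_i)-\eta_{s(i)}\big).
\]
The first two sums together have absolute value at most $C_1\mc P^2$, where $C_1=n(1+9m)$. By integrality, the third lies between $-\hat{\mc R}$ and $\hat{\mc R}$. Hence
\[
\hat{\mc R}\ge|N_+-jd|-C_1\mc P^2\ge\Delta-C_1\mc P^2.
\]
So either $\mc P\ge\sqrt{\Delta/(2C_1)}$, or $\hat{\mc R}\ge\Delta/2$. In the second case $\hat{\mc R}\ge\sqrt\Delta/2$, because $\Delta$ is an integer.
\end{proof}

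\section{The Spectral Gap}\label{sec:gap}
Let $\gap(\mc K)$ be the smallest nonzero eigenvalue of $\HF$ on the full Fock space, and let $L=\max\{L_1,L_2\}$.

\begin{theorem}\label{thm:gap}
Suppose that Assumption \ref{ass:bands} holds. There are $c,C>0$ such that, for all grids with $d\ge2$:
\begin{enumerate}
\item[(i)] if $n=1$, then $c\le\gap(\mc K)\le C$;
\item[(ii)] if $n\ge2$, then $cL^{-2}\le\gap(\mc K)\le CL^{-2}$.
\end{enumerate}
The same bounds hold for the restriction of $\HF$ to half-filling.
\end{theorem}

For every $n$, Theorem \ref{thm:sector} shows that the half-filled sector $(N_+,N_-)=(1,nd-1)$ has lowest eigenvalue in $[c,C]$. In particular $\gap(\mc K)\le C$.

\subsection{The Spinless, Valleyless Model}
\begin{proof}[Proof of Theorem \ref{thm:gap}(i)]
The sectors $(d,0)$ and $(0,d)$ are one-dimensional, and they are spanned by the two ground states. In every other sector $Q\ne0$ or $\Delta\ge1$, so $|Q|+\ell_*\ge1$. Theorem \ref{thm:sector} gives $\HF\ge c$ on all of these sectors.
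\end{proof}

\subsection{Models with Valley and Spin}
\begin{proof}[Proof of Theorem \ref{thm:gap}(ii)]
The upper bound is proved in Appendix \ref{app:trial}. By \eqref{eq:charge}, the energy is at least $c$ away from half-filling. So let $\Psi$ be a half-filled unit vector orthogonal to $\ker\HF$.

Let $(X_\mu)$ be a Frobenius-orthonormal basis of the traceless matrices. For $\hat B\in\{\hat A,\hat S,\hat J_+,\hat J_-\}$ put
\[
h(\hat B)=\sum_\mu\|\hat B(X_\mu)\Psi\|^2,
\]
which does not depend on the basis. By Lemma \ref{lem:frame}(i), the operators $\kb{\phi_i}{\phi_j}$ with $i,j\in\mc I_{\mc K}$ form a Parseval frame of $\End(\mc H)$. Proposition \ref{prop:local} therefore gives
\begin{equation}\label{eq:hA}
h(\hat A)\le\sum_{i,j\in\mc I_{\mc K}}\loc{\kb{\phi_i}{\phi_j}}^2=\sum_{\delta\in\LL}\sum_{a,b}\tot{\kb{\phi_{0a}}{\phi_{\delta b}}}^2\le CN_\vk L^2E(\Psi).
\end{equation}

We next bound $h(\hat S)$. For orthonormal $v,w$, put $X=\kb{v}{w}$ and $Z=P_v-P_w$. Then $[Z,X]=2X$, so \eqref{eq:comm} and \eqref{eq:basic} give
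\[
\|\hat S(X)\Psi\|^2\le8n^2\loc{X}^2+2n^2\loc{Z}^2.
\]
Conjugate $X$ and $Z$ by a Haar distributed $U\in{\rm U}(\mc H)$ and average. The traceless matrices form an irreducible representation under conjugation. By Schur's lemma, for traceless $Y$ the mean of $\|\hat B(UYU^\dagger)\Psi\|^2$ is $\|Y\|_F^2\,h(\hat B)/(d^2-1)$. Hence $h(\hat S)\le12n^2h(\hat A)$, and
\begin{equation}\label{eq:hJ}
h(\hat J_+)+h(\hat J_-)=\tfrac12\big(h(\hat A)+h(\hat S)\big)\le Ch(\hat A).
\end{equation}

Choosing the $X_\mu$ Hermitian shows that $h(\hat J_\pm)$ are the expectations of the quadratic Casimir operators of the two ${\rm SU}(d)$ factors. On the irreducible representation with highest weight $\lambda_1\ge\dots\ge\lambda_d$, the Casimir operator equals
\[
\sum_{i<j}(\lambda_i-\lambda_j)+\frac1d\sum_{i<j}(\lambda_i-\lambda_j)^2.
\]
If the representation is nontrivial, then $\lambda_t>\lambda_{t+1}$ for some $t$, and this value is at least $t(d-t)\ge d-1$. By the proof of Theorem \ref{thm:ground}, $\Psi$ is orthogonal to all ${\rm SU}(d)\times{\rm SU}(d)$-invariant vectors. Therefore
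\[
h(\hat J_+)+h(\hat J_-)\ge d-1\ge N_\vk/2.
\]
Combining this with \eqref{eq:hA} and \eqref{eq:hJ} gives $E(\Psi)\ge cL^{-2}$.
\end{proof}

\begin{remark}
The finitely many functions $f$ chosen in the proof of Proposition \ref{prop:local} do not depend on $\hat V$. So the lower bounds in Theorems \ref{thm:sector} and \ref{thm:gap} hold with $c=c_0\inf_{|\vq|\le q_0}\hat V(\vq)$, where $c_0$ and $q_0$ depend only on the flat bands and on $n$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BEWZ} S. Becker, M. Embree, J. Wittsten, and M. Zworski. Mathematics of magic angles in a model of twisted bilayer graphene. \emph{Probab. Math. Phys.}, 3:69--103, 2022.
\bibitem{BHZ} S. Becker, T. Humbert, and M. Zworski. Degenerate flat bands in twisted bilayer graphene. arXiv:2306.02909.
\bibitem{BLS} S. Becker, L. Lin, and K. D. Stubbs. Exact ground state of interacting electrons in magic angle graphene. arXiv:2312.15314.
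\bibitem{Berezin} F. A. Berezin. Covariant and contravariant symbols of operators. \emph{Math. USSR Izv.}, 6:1117--1151, 1972.
\bibitem{BC} C. A. Berger and L. A. Coburn. Heat flow and Berezin-Toeplitz estimates. \emph{Amer. J. Math.}, 116:563--590, 1994.
\bibitem{TBGV} B. A. Bernevig, B. Lian, A. Cowsik, F. Xie, N. Regnault, and Z.-D. Song. Twisted bilayer graphene. V. Exact analytic many-body excitations in Coulomb Hamiltonians. \emph{Phys. Rev. B}, 103:205415, 2021.
\bibitem{BM} R. Bistritzer and A. H. MacDonald. Moir\'e bands in twisted double-layer graphene. \emph{Proc. Natl. Acad. Sci.}, 108:12233--12237, 2011.
\bibitem{Bultinck} N. Bultinck, E. Khalaf, S. Liu, S. Chatterjee, A. Vishwanath, and M. P. Zaletel. Ground state and hidden symmetry of magic-angle graphene at even integer filling. \emph{Phys. Rev. X}, 10:031034, 2020.
\bibitem{Cao} Y. Cao et al. Correlated insulator behaviour at half-filling in magic-angle graphene superlattices. \emph{Nature}, 556:80--84, 2018.
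\bibitem{DSC} P. Diaconis and L. Saloff-Coste. Comparison techniques for random walk on finite groups. \emph{Ann. Probab.}, 21:2131--2156, 1993.
\bibitem{Howe} R. Howe. Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond. In \emph{The Schur Lectures (1992)}, Israel Math. Conf. Proc. 8, pages 1--182, 1995.
\bibitem{KV} J. Kang and O. Vafek. Strong coupling phases of partially filled twisted bilayer graphene narrow bands. \emph{Phys. Rev. Lett.}, 122:246401, 2019.
\bibitem{Kuchment} P. Kuchment. Tight frames of exponentially decaying Wannier functions. \emph{J. Phys. A}, 42:025203, 2009.
\bibitem{LTKV} P. J. Ledwith, G. Tarnopolsky, E. Khalaf, and A. Vishwanath. Fractional Chern insulator states in twisted bilayer graphene: An analytical approach. \emph{Phys. Rev. Research}, 2:023237, 2020.
\bibitem{Lian} B. Lian, Z.-D. Song, N. Regnault, D. K. Efetov, A. Yazdani, and B. A. Bernevig. Twisted bilayer graphene. IV. Exact insulator ground states and phase diagram. \emph{Phys. Rev. B}, 103:205414, 2021.
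\bibitem{PT} F. K. Popov and G. Tarnopolsky. Magic angles in equal-twist trilayer graphene. \emph{Phys. Rev. B}, 108:L081124, 2023.
\bibitem{SBL} K. D. Stubbs, S. Becker, and L. Lin. On the Hartree-Fock ground state manifold in magic angle twisted graphene systems. arXiv:2403.19890.
\bibitem{SRML} K. D. Stubbs, M. Ragone, A. H. MacDonald, and L. Lin. The many-body ground state manifold of flat band interacting Hamiltonian for magic angle twisted bilayer graphene. arXiv:2503.20060.
\bibitem{SZ} K. D. Stubbs and M. Zworski. Hartree--Fock coercivity for twisted bilayer graphene. arXiv:2608.23884.
\bibitem{TKV} G. Tarnopolsky, A. J. Kruchkov, and A. Vishwanath. Origin of magic angles in twisted bilayer graphene. \emph{Phys. Rev. Lett.}, 122:106405, 2019.
\bibitem{WL} A. B. Watson and M. Luskin. Existence of the first magic angle for the chiral model of bilayer graphene. \emph{J. Math. Phys.}, 62:091502, 2021.
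\end{thebibliography}

\appendix

\section{Proof of Proposition \ref{prop:bands}}\label{app:bands}
Let $D$ be as in \eqref{eq:D}. Near any point there is a smooth invertible matrix function $F$ with $DF=0$. This standard fact follows by inverting $2D_{\bar z}$ on a small disc with the Cauchy transform and summing a Neumann series. Locally, the solutions of $D\psi=0$ are then $F$ times holomorphic vectors. So a nonzero solution has isolated zeros, and near a zero $z_0$ it equals $(z-z_0)^p$ times a smooth nonvanishing function.

Fix $0\ne\psi_0\in\mc E_\vzero$. By the Weierstrass theorem there is an entire function $\theta$ with the same zeros as $\psi_0$, to the same orders. Then $\vu=\psi_0/\theta$ is smooth and nowhere zero, and $D\vu=0$.

Let $\psi\in\mc E_\vk$ and $\psi'\in\mc E_{\vk'}$. Since $\Tr W=0$, the Wronskian $\det(\psi,\psi')$ is entire. It is also bounded, and so it is constant. It has Bloch momentum $\vk+\vk'$, so it vanishes unless $\vk+\vk'\in\Gamma^*$. Thus for $\vk\notin\Gamma^*$ every element of $\mc E_\vk$ is pointwise parallel to $\vu$. Fix a nonzero such element. It vanishes only at isolated points and is parallel to every element of $\mc E_\vzero$, so the same conclusion holds for $\vk=\vzero$. Writing $\psi=g\vu$, we get $0=D\psi=(2D_{\bar z}g)\vu$. Hence $g$ is entire, which proves (b).

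Conversely, $g\vu$ solves $D\psi=0$ for every entire $g$. The map $\psi\mapsto g/\theta$ therefore identifies $\mc E_\vk$ with the holomorphic sections of $\mc L\otimes\mc L_\vk$ on $\CC/\Gamma$. Here $\mc L$ is the line bundle of the zero divisor of $\psi_0$, and $\mc L_\vk$ is the flat bundle with multipliers $e^{i\vk\cdot\gamma}$. Let $M$ be the degree of $\mc L$. If $M=0$, then $g/\theta$ is entire and bounded, which forces $\mc E_\vk=0$ for $\vk\notin\Gamma^*$. This is impossible at a magic angle. So $M\ge1$, and the Riemann-Roch theorem gives $\dim\mc E_\vk=M$ for all $\vk$.

The space $e^{-i\vk\cdot\vr}\mc E_\vk$ is the kernel of the elliptic operator $D+k_1+ik_2$ on $\R^2/\Gamma$. As its dimension is constant, it depends smoothly on $\vk$ in every Sobolev space. This proves (a).

Finally, $\varepsilon W\varepsilon^{-1}=-W^\top$ for traceless $W$. Hence $D^\dagger\varepsilon\overline\psi=-\varepsilon\,\overline{D\psi}$, which gives the statement about $D^\dagger$. \qed

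\begin{remark}\label{rem:trilayer}
The operator $2D_{\bar z}+W\otimes I+I\otimes W$ on $\operatorname{Sym}^2\CC^2$ is, in the same gauge, the equal twist angle trilayer operator at coupling $\sqrt2\,\alpha$ (compare \cite{PT,BLS}). Its Bloch solutions of the form $g\,\vu\otimes\vu$ are the sections of $\mc L^2\otimes\mc L_\vk$. They satisfy Assumption \ref{ass:bands} with $2M$ in place of $M$. The other graded pieces of the symmetric square are $\mc L_\vk$ and $\mc L^{-2}\otimes\mc L_\vk$, which have no nonzero sections for $\vk\notin\Gamma^*$. So these solutions are exactly the flat bands, continued smoothly through $\vk=\vzero$ as in \cite{BLS}. The other sublattice is obtained by complex conjugation followed by $\varepsilon\otimes\varepsilon$. Theorems \ref{thm:ground}--\ref{thm:gap} therefore apply to this system.
\end{remark}

\section{Calculation of the Upper Bounds}\label{app:trial}
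By Lemma \ref{lem:frame}, the integral kernel of $\Pi$ is the $\Gamma_{\mc K}$-periodization, in one variable, of $\sum_{i\in\mc I}\varphi_i(\vr)\varphi_i(\vr')^\dagger$. Hence, uniformly in the grid,
\begin{equation}\label{eq:kerneldecay}
\|\Pi(\vr,\vr')\|_F\le C(1+\dist_\T(\vr,\vr'))^{-3}.
\end{equation}
For a bounded function $f$ on $\T$ we also have
\begin{equation}\label{eq:commkernel}
\|[\Pi,f]\|_F^2=\int_\T\int_\T|f(\vr)-f(\vr')|^2\,\|\Pi(\vr,\vr')\|_F^2\ud\vr\ud\vr'.
\end{equation}
Define a seminorm $\mc Q$ on $\End(\mc H)$ by
\[
\mc Q(B)^2=\frac1{|\T|}\sum_{\vq\in\mc K+\Gamma^*}\hat V(\vq)\,\|[T_\vq,B]\|_F^2.
\]
We use the same formula on $\End(\mc H\otimes\CC^n)$, with $T_\vq\otimes I$ in place of $T_\vq$.

\begin{lemma}\label{lem:Q}
We have $\mc Q(B)\le C\|B\|_F$ and $\mc Q(T(f))\le C\|[\Pi,f]\|_F$.
\end{lemma}
\begin{proof}
Let $Y$ be a Hilbert-Schmidt operator on $L^2(\T;\CC^\nu)$, and let $(\zeta_\beta)$ be an orthonormal basis of that space. Parseval's identity in $\vq$ and \eqref{eq:kerneldecay} give
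\[
\frac1{|\T|}\sum_\vq\|Ye^{i\vq\cdot\vr}\Pi\|_F^2=\sum_{\alpha,\beta}\int_\T\big|\langle(Y^\dagger\zeta_\beta)(\vr),e_\alpha(\vr)\rangle_{\CC^\nu}\big|^2\ud\vr\le\sup_\vr\|\Pi(\vr,\vr)\|\,\|Y\|_F^2\le C\|Y\|_F^2.
\]
Taking adjoints gives the same bound for $\Pi e^{i\vq\cdot\vr}Y$. Since $\hat V$ is bounded, the first claim follows. It extends to $\mc H\otimes\CC^n$ block by block. The second claim follows from
\[
[T_\vq,T(f)]=\Pi f(I-\Pi)\,e^{i\vq\cdot\vr}\Pi-\Pi e^{i\vq\cdot\vr}\,(I-\Pi)f\Pi,
\]
because $\Pi f(I-\Pi)$ and $(I-\Pi)f\Pi$ are, up to sign, the off-diagonal blocks of $[\Pi,f]$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:sector}]
We first construct an orthogonal projection $R$ on $\mc H$ with rank $\Delta$ and $\mc Q(R)^2\le C\ell_*$. If $\Delta=0$, take $R=0$. Otherwise $\ell_*\geq1$.

Suppose without loss of generality that $L_1\le L_2$, and put $\ell=\min\{\lceil\sqrt\Delta\rceil,L_1\}\le2\ell_*$. Fill a strip of width $\ell$ and height $L_2$ in $\LL$, row by row, with $\lfloor\Delta/M\rfloor$ sites. Either the rows wrap around the torus, or at most $\ell$ rows are used. In both cases the filled set has at most $4\ell$ boundary edges. So a shift by $\delta$ moves at most $4\ell|\delta|$ sites out of the set.

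Let $f$ be the indicator function of the corresponding union of cells, and let $T=T(f)$. By \eqref{eq:kerneldecay} and \eqref{eq:commkernel}, $\|[\Pi,f]\|_F^2\le C\ell_*$. Moreover $0\le T\le I$, and
\[
\Tr T=M\lfloor\Delta/M\rfloor,\qquad\Tr(T-T^2)=\|(I-\Pi)f\Pi\|_F^2\le C\ell_*.
\]
The first identity holds because $\Tr\Pi(\vr,\vr)$ is $\Gamma$-periodic with integral $d$.

Let $R_0$ be the spectral projection of $T$ for $[\frac12,1]$. Since $\min\{t,1-t\}\le2t(1-t)$ on $[0,1]$, the trace norm of $R_0-T$ is at most $C\ell_*$. Hence $\|R_0-T\|_F^2\le C\ell_*$ and $|\Tr R_0-\Delta|\le C\ell_*$. Enlarge or shrink the range of $R_0$ to get a projection $R$ of rank $\Delta$. Then $\|R-T\|_F^2\le C\ell_*$, and Lemma \ref{lem:Q} gives $\mc Q(R)^2\le C\ell_*$.

Now $N_+=jd\pm\Delta$ for some $j$. So there is a projection $R_+$ on $\mc H\otimes\CC^n$ of rank $N_+$ which equals $R$ or $I-R$ on one flavor, and $0$ or $I$ on each of the others. It satisfies $\mc Q(R_+)=\mc Q(R)$. Enlarge or shrink its range to get a projection $R_-$ of rank $nd-N_-$. Then $R_+-R_-=\pm R'$ for a projection $R'$ of rank $|Q|$, and Lemma \ref{lem:Q} gives
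\[
\mc Q(R_-)\le\mc Q(R)+C\sqrt{|Q|}.
\]

Let $\Psi$ be the Slater determinant in which the electrons of the $+$ sector fill $R_+$ and the holes of the $-$ sector fill $R_-$. It has particle numbers $(N_+,N_-)$. By Wick's theorem, writing $X$ for $X\otimes I$,
\[
\|\hat A(X)\Psi\|^2=|\Tr(XR')|^2+\|(I-R_+)XR_+\|_F^2+\|(I-R_-)XR_-\|_F^2.
\]
Let $\varrho$ be the spatial density of $R'$. Then $0\le\varrho(\vr)\le n\Tr\Pi(\vr,\vr)\le C$ and $\int_\T\varrho=|Q|$. By \eqref{eq:energy} and Parseval's identity,
\[
E(\Psi)\le\|\hat V\|_\infty\int_\T\varrho^2+\mc Q(R_+)^2+\mc Q(R_-)^2\le C(|Q|+\ell_*).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:gap}(ii)]
We already know that the gap at half-filling is at most $C$, so we may assume that $L$ exceeds a fixed constant. Let $\Psi_0$ be a determinant from Theorem \ref{thm:ground}(i) in which $p_+$ projects onto the first flavor. For $B\in\End(\mc H)$ put
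\[
\Psi_B=\sum_{\alpha,\beta}B_{\alpha\beta}\,\hat a^\dagger_{\alpha2}\hat a_{\beta1}\Psi_0.
\]
This vector is half-filled and has norm $\|B\|_F$. Since $\hat A(X)\Psi_0=0$, we have $\hat A(X)\Psi_B=\Psi_{[X,B]}$. It follows that $E(\Psi_B)=\mc Q(B)^2$. If $\Tr B=0$, then $B$ is a sum of commutators, so $\Psi_B$ is a sum of vectors in the ranges of operators $\hat A(X)$. By \eqref{eq:kernel}, it is then orthogonal to $\ker\HF$.

Choose $i$ with $L_i=L$, and take $B=T_\vp$ with $\vp=\vg_i/L$. This operator is traceless, because it shifts momenta by $\vp\notin\Gamma^*$. By \eqref{eq:kerneldecay} and \eqref{eq:commkernel},
\[
\|[\Pi,e^{i\vp\cdot\vr}]\|_F^2\le CN_\vk L^{-2}.
\]
Lemma \ref{lem:Q} gives $\mc Q(B)^2\le CN_\vk L^{-2}$. For large $L$ we also have
\[
\|B\|_F^2=d-\|(I-\Pi)e^{i\vp\cdot\vr}\Pi\|_F^2\ge N_\vk/2.
\]
Therefore $\gap(\mc K)\le E(\Psi_B)/\|\Psi_B\|^2\le CL^{-2}$, and the same bound holds at half-filling.
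\end{proof}

\end{document}
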